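\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\hA}{\widehat{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\h}{\mathfrak{h}}
\DeclareMathOperator{\pc}{pc}
\DeclareMathOperator{\supp}{supp}

\title{Pro-$p$ subgroups of profinite completions of special groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine the finitely generated pro-$p$ subgroups of the profinite completion of an arbitrary compact special group. We deduce that the maximal rank of a free abelian subgroup, the presence of $F_2\times F_2$ and the shape of the virtual direct product decomposition are profinite invariants of virtually compact special groups.
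\end{abstract}

\section{Introduction}

A group is \emph{compact special} if it is the fundamental group of a compact cube complex that admits a local isometry to the Salvetti complex of a right-angled Artin group \cite{HW}. Right-angled Artin and Coxeter groups, limit groups and cubulated hyperbolic groups are all virtually compact special. Such a group $G$ has many finite quotients, and one would like to know how much of its geometry can be read from the profinite completion $\wh G$. The pro-$p$ subgroups of $\wh G$ are a good place to look, and the purpose of this paper is to classify the finitely generated ones.

Until now this has been done only in the presence of negative curvature. Wilton and Zalesskii proved that they are virtually free when $G$ is hyperbolic \cite{WZ1}, and went on to list the finitely generated pro-$p$ subgroups of profinite completions of 3-manifold groups \cite{WZ2}. For relatively hyperbolic $G$, Zalesskii reduced the problem to the peripheral subgroups, and characterized toral relative hyperbolicity in terms of $\wh G$ \cite{Zal}. Lopes and Zalesskii have treated wider classes of subgroups, again using acylindrical splittings \cite{LZ1,LZ2}. Without hyperbolicity, the closest results are those of Casals-Ruiz, Pintonello and Zalesskii \cite{CPZ}. They describe centralizers in profinite right-angled Artin groups, prove a Tits alternative, and show that \emph{two-generated} pro-$p$ subgroups are free or free abelian. As far as we know, the general problem was open even for the right-angled Artin group on a pentagon.

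Our strategy comes from \cite{WZ2}, and has two parts. The first is that a pro-$p$ group acting on a \emph{profinite} tree is constrained by the primes other than $p$. The second is that, if the group is finitely generated, it is an inverse limit of virtually free pro-$p$ groups, whose splittings are known \cite{HZ}. In \cite{WZ2} the two are joined by acylindricity, which fails for the natural splittings of a right-angled Artin group. We replace it by a malnormality property that holds only inside pro-$p$ subgroups (Proposition \ref{malnormal}), together with a homological finiteness argument (Lemma \ref{finite}).

For a finite simplicial graph $\Gamma$, let $A_\Gamma$ be the right-angled Artin group, $\hA_\Gamma$ its profinite completion and $A_\Gamma^{(p)}$ its pro-$p$ completion. A \emph{parabolic subgroup of type $\Sigma$} is a conjugate of $\hA_\Sigma$, where $\Sigma$ is an induced subgraph. Our first theorem says that direct products are the only obstacle to a free splitting.

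\begin{theorem}\label{intro:raag}
A finitely generated pro-$p$ subgroup of $\hA_\Gamma$ is a free pro-$p$ product of finitely many subgroups $H_i$, where either $H_i\cong\Z_p$ or the type of the smallest parabolic subgroup containing $H_i$ is a non-trivial join.
\end{theorem}

A \emph{cograph} is a finite graph that does not contain the path $P_4$ on four vertices as an induced subgraph. The groups $A_\Lambda$ with $\Lambda$ a cograph are exactly those built from $\Z$ by free and direct products. Applying Theorem \ref{intro:raag} inductively, we obtain the classification.

\begin{theorem}\label{main}
Let $G$ be a compact special group and $p$ a prime. A finitely generated pro-$p$ group embeds in $\wh G$ if and only if it embeds in $A_\Lambda^{(p)}$ for some cograph $\Lambda$ such that $A_\Lambda$ embeds in $G$.
\end{theorem}

The graphs that occur can in turn be recovered from $\wh G$.

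\begin{theorem}\label{which}
Let $G$ be a virtually compact special group, $p$ a prime and $\Lambda$ a finite graph. Then $A_\Lambda^{(p)}$ embeds in $\wh G$ if and only if $\Lambda$ is a cograph and $A_\Lambda$ embeds in $G$.
\end{theorem}

In particular, $\wh G$ contains $\Z_p^n$ if and only if $G$ contains $\Z^n$. This is a profinite counterpart of the flat torus theorem; for $n=2$ it is essentially contained in \cite{WZ1,Zal}. Call the largest such $n$ the \emph{rank} of $G$. The group $G$ is commensurable with a product $\Z^k\times G_1\times\dots\times G_m$ of a free abelian group and irreducible non-cyclic factors (see Section \ref{invariants}).

\begin{corollary}\label{cor:invariants}
Let $G$ and $G'$ be virtually compact special groups. Suppose that $\wh G\cong\wh{G'}$, or only that $\wh G$ and $\wh{G'}$ have isomorphic Sylow $p$-subgroups for one prime $p$.
\begin{enumerate}
\item[(i)] For every cograph $\Lambda$, the group $A_\Lambda$ embeds in $G$ if and only if it embeds in $G'$. In particular $G$ and $G'$ have the same rank, and contain the same direct products of finitely generated free groups.
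\item[(ii)] The numbers $k$ and $m$ and the ranks of the factors $G_i$ are the same for $G$ and $G'$. In particular, if one of the two groups is virtually a direct product of two infinite groups, then so is the other.
\end{enumerate}
\end{corollary}

Some restriction on the groups is needed here: among finitely generated residually finite groups, even containing $F_2$ is not a profinite invariant (see \cite{FF}). Finite generation is also needed in Theorem \ref{main}, since a Sylow subgroup of the completion of a closed hyperbolic surface group is not free.

\section{Preliminaries}

Subgroups of profinite groups are closed, homomorphisms between them are continuous, and generation is topological. We write $d(H)$ for the minimal number of generators, $\Phi(H)$ for the Frattini subgroup and $\amalg$ for the free pro-$p$ product.

\subsection{Trees and free products}

We refer to \cite{ZM,RZ1} for profinite and pro-$p$ trees. A profinite tree is a pro-$p$ tree, and both are connected. Thus a continuous map from such a tree to a profinite space is constant if it takes the same value on each edge as on its endpoints. We use three results.

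\begin{enumerate}
\item[(T1)] If a profinite (resp.\ pro-$p$) group $K$ acts on a profinite (resp.\ pro-$p$) tree, then its fixed set is either empty or a subtree. It is non-empty if $K$ is finite \cite[Theorems 2.8, 2.10]{ZM}, \cite[Theorems 3.7, 3.9]{RZ1}.
\item[(T2)] If a pro-$p$ group $U$ acts on a pro-$p$ tree $T$ and $\wt U$ is the subgroup generated by the vertex stabilizers, then $\wt U\backslash T$ is a pro-$p$ tree and $U/\wt U$ is free pro-$p$ \cite[Proposition 3.5, Corollary 3.6]{RZ1}.
\item[(T3)] A finitely generated virtually free pro-$p$ group is the fundamental pro-$p$ group of a finite graph of finite $p$-groups \cite[Theorem 1.1]{HZ}.
\end{enumerate}

In (T3) we may assume that the vertex groups embed, and that the graph of groups is \emph{reduced}: an edge that is not a loop has its group properly contained in both adjacent vertex groups.

In a free pro-$p$ product the factors are malnormal, subgroups of the factors generate their own free product, $d$ is additive, and the Kurosh theorem holds for open subgroups \cite[Section 9.1]{RZ2}. By (T2), a subgroup that meets all conjugates of the factors trivially is free. The same statements hold for abstract free products.

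\begin{lemma}\label{freeprod}
Let $B$ be an abstract or pro-$p$ free product of two non-trivial groups.
\begin{enumerate}
\item[(i)] If $b\neq1$ lies in a conjugate of a factor, then so does its centralizer. Otherwise the centralizer is isomorphic to $\Z$ or $\Z_p$ respectively.
\item[(ii)] Every subgroup $N\times M$ with $N,M\neq1$ is conjugate into a factor.
\item[(iii)] $B$ has trivial centre, and any two non-trivial normal subgroups of $B$ intersect non-trivially.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion of (i) is malnormality. In the other case, malnormality shows that the centralizer meets all conjugates of the factors trivially, so it is a free group with non-trivial centre. For (ii), take $1\neq n\in N$. Its centralizer contains $\langle n\rangle\times M$, so $n$ lies in a conjugate of a factor. By (i) that conjugate contains $M$, and hence $N$. Item (iii) follows, since no factor contains a non-trivial normal subgroup of $B$.
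\end{proof}

The next lemma is a compactness argument of a familiar kind (compare \cite{HZZ}).

\begin{lemma}\label{limit}
Let $H$ be a finitely generated pro-$p$ group, and let $\Phi(H)\geq M_1\geq M_2\geq\cdots$ be normal subgroups with trivial intersection. If every $H/M_n$ is a non-trivial free pro-$p$ product, then so is $H$.
\end{lemma}

\begin{proof}
Let $d=d(H)$. Choose generators $g_{1,n},\dots,g_{d,n}$ of $H$ such that the first $r$ generate one free factor of $H/M_n$ and the others generate a complementary factor. After passing to a subsequence, $r$ is constant, $0<r<d$, and $g_{i,n}\to g_i$. The $g_i$ generate $H$. Put $B'=\langle g_1,\dots,g_r\rangle$ and $B''=\langle g_{r+1},\dots,g_d\rangle$.

Let $\alpha',\alpha''$ be homomorphisms from $B',B''$ to a finite $p$-group $P$. They factor through $B'V/V$ and $B''V/V$ for some open normal subgroup $V$ of $H$. For large $n$ we have $M_n\leq V$ and $g_{i,n}V=g_iV$, so the two factors of $H/M_n$ map onto $B'V/V$ and $B''V/V$. This gives $\varphi_n:H\to P$ sending $g_{i,n}$ to $\alpha'(g_i)$ for $i\leq r$ and to $\alpha''(g_i)$ for $i>r$. There are only finitely many homomorphisms $H\to P$, so one of them equals $\varphi_n$ infinitely often. By continuity it extends $\alpha'$ and $\alpha''$. Hence $H=B'\amalg B''$.
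\end{proof}

\subsection{Parabolic subgroups}

Fix $\Gamma$, and write $A=A_\Gamma$ and $\hA=\hA_\Gamma$. The group $A$ embeds in $A^{(p)}$ \cite{DK}. We identify sets of vertices with induced subgraphs. For $\Sigma\subseteq\Gamma$, let $\Sigma^\perp$ be the set of vertices adjacent to every vertex of $\Sigma$. Killing the other generators gives a retraction $\rho_\Sigma:\hA\to\hA_\Sigma$, and these retractions show that $\hA_\Sigma\cap\hA_\Delta=\hA_{\Sigma\cap\Delta}$.

A non-empty graph is \emph{irreducible} if it is not a non-trivial join, that is, if its complement is connected. Each $\Delta\subseteq\Gamma$ is uniquely a join of irreducible subgraphs $\Sigma_i$. Correspondingly $g\hA_\Delta g^{-1}$ is the direct product of its \emph{irreducible factors} $g\hA_{\Sigma_i}g^{-1}$.

For $u\in\Gamma$, the group $\hA$ is the proper profinite HNN extension of $\hA_{\Gamma\setminus u}$ with stable letter $u$ centralizing $\hA_{u^\perp}$ (see \cite[Section 3]{CPZ}). Let $T_u$ be its standard profinite tree. The vertex set is $\hA/\hA_{\Gamma\setminus u}$, with base point $x_u$. The edge set is $E_u=\hA/\hA_{u^\perp}$, with base point $e_u$ joining $x_u$ to $ux_u$. Since $u$ commutes with the stabilizer of $e_u$, we may define
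\[
\lambda(ge_u)=gug^{-1}.
\]
There is a continuous derivation $\delta_u:\hA\to\wh\Z[[E_u]]$, so that $\delta_u(gh)=\delta_u(g)+g\delta_u(h)$, determined by
\[
\partial\delta_u(g)=gx_u-x_u .
\]
It vanishes on $\hA_{\Gamma\setminus u}$ and sends $u$ to $e_u$. Hence $\delta_u(\hA_\Sigma)$ is supported on $\hA_\Sigma e_u$ if $u\in\Sigma$, and is zero otherwise.

The following facts are standard for $A$ \cite{AM}, and closely related statements for $\hA$ appear in \cite{CPZ}.

\begin{lemma}\label{parabolic}
\begin{enumerate}
\item[(i)] If a parabolic subgroup of type $\Pi$ lies in $\hA_\Sigma$, then $\Pi\subseteq\Sigma$ and the subgroup is conjugate to $\hA_\Pi$ by an element of $\hA_\Sigma$.
\item[(ii)] The normalizer $N(\hA_\Sigma)$ is $\hA_\Sigma\times\hA_{\Sigma^\perp}$.
\item[(iii)] Every $K\leq\hA$ lies in a smallest parabolic subgroup $\pc(K)$. Its type is
\[
\supp(K)=\{u\in\Gamma\mid K\text{ fixes no vertex of }T_u\}.
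\]
If $K_0$ is open in $K$ then $\pc(K_0)=\pc(K)$. In particular $\hA$ is torsion-free.
\item[(iv)] The intersection $\hA_\Sigma\cap g\hA_\Delta g^{-1}$ is parabolic. If its type is $\Pi$, then $g=azb$ with $a\in\hA_\Sigma$, $z\in\hA_{\Pi^\perp}$ and $b\in\hA_\Delta$, and the intersection is $a\hA_\Pi a^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Abelianize to see that $\Pi\subseteq\Sigma$, and then apply $\rho_\Sigma$.

(ii) If $u\notin\Sigma\cup\Sigma^\perp$, then $\hA_\Sigma$ fixes $x_u$ but, by (i), no edge of $T_u$. By (T1), $x_u$ is its only fixed point. So the normalizer lies in $\hA_{\Gamma\setminus u}$ for all such $u$.

(iii) Let $\Sigma=\supp(K)$. The type of any parabolic subgroup containing $K$ contains $\Sigma$. If $K\leq\hA_\Delta$ and $u\in\Delta\setminus\Sigma$, then $K$ lies in a conjugate of $\hA_{\Gamma\setminus u}$. Applying $\rho_\Delta$ puts $K$ in a parabolic subgroup of $\hA_\Delta$ of type $\Delta\setminus u$. So every parabolic subgroup containing $K$ contains one of type $\Sigma$ that still contains $K$.

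We prove by induction on $|\Gamma|$ that the latter is unique. We may assume that there is a vertex $u\notin\Sigma$. For $y$ in the fixed subtree $T_u^K$, the stabilizer $\hA_y$ is a proper parabolic subgroup. By (i) and induction, there is a unique parabolic subgroup $Q(y)$ of type $\Sigma$ with $K\leq Q(y)\leq\hA_y$. The map $y\mapsto Q(y)\in\hA/N(\hA_\Sigma)$ has closed graph, so it is continuous. It takes the same value on an edge and its endpoints, so it is constant. Any parabolic subgroup of type $\Sigma$ containing $K$ fixes some $y\in T_u^K$, and therefore equals $Q(y)$.

For the last assertions we may take $K_0$ normal in $K$. If $T_u^{K_0}$ is non-empty, then $K/K_0$ fixes a vertex in it by (T1). So $\pc(K_0)\leq\pc(K)$ have the same type, and they coincide by (i).

(iv) The intersection $P$ contains $\pc(P)$, so it is parabolic. By (i), $P=a\hA_\Pi a^{-1}$ and $g^{-1}Pg=c\hA_\Pi c^{-1}$ with $a\in\hA_\Sigma$ and $c\in\hA_\Delta$. Then $a^{-1}gc\in\hA_{\Pi^\perp}\hA_\Pi$ by (ii), and $\hA_\Pi\leq\hA_\Delta$.
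\end{proof}

By (ii), if $\Gamma$ is irreducible then the normalizer of a non-trivial proper parabolic subgroup is a proper parabolic subgroup.

\section{Finitely generated pro-$p$ subgroups of profinite right-angled Artin groups}

In this section we prove Theorem \ref{intro:raag}. Fix a prime $q\neq p$. Wilton and Zalesskii observed that a pro-$p$ group cannot be generated, as a non-trivial amalgam, by the stabilizers of two adjacent vertices of a profinite tree \cite[Lemma 11.2]{WZ1}. Our first lemma is a version of this for derivations.

\begin{lemma}\label{cut}
Let a pro-$p$ group $H$ act on a profinite space $E$, and let $\delta:H\to\F_q[[E]]$ be a continuous derivation. Let $N,L\leq H$, and let $C,C'$ be disjoint closed subsets of $E$ such that:
\begin{enumerate}
\item[(a)] $C$ is $N$-invariant, $\delta(N)\subseteq\F_q[[C]]$, and $hC\cap C=\emptyset$ for $h\in H\setminus N$;
\item[(b)] $C'$ is $L$-invariant and $\delta(L)\subseteq\F_q[[C']]$.
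\end{enumerate}
Then there is an open subgroup $V$ of $H$ such that $\delta(N\cap V)=0$ or $L\cap V\leq N$.
\end{lemma}

\begin{proof}
Choose an open normal subgroup $V$ with $VC\cap VC'=\emptyset$. Replace $N$ and $L$ by their intersections with $V$, and $H$ by the subgroup these generate. Now $\delta$ takes values in $\F_q[[HC]]\oplus\F_q[[HC']]$. Projecting to the first summand, we may assume that $E=HC$ and $\delta(L)=0$.

Suppose that $L\not\leq N$ and that $\delta(n_0)\neq0$ for some $n_0\in N$. Choose an open normal subgroup $W$ of $H$ such that $L\not\leq NW$ and $\delta(n_0)$ has non-zero image in $\F_q[[W\backslash E]]$. On $W$, the induced derivation is a homomorphism from a pro-$p$ group to a pro-$q$ group, so it vanishes. We obtain a derivation
\[
\bar\delta:P=H/W\longrightarrow\F_q[[W\backslash E]]=\bigoplus_{h\bar N\in P/\bar N}\F_q[[h\bar C]],
\]
where bars denote images. Let $f(h)$ be the component of $\bar\delta(h)$ in $\F_q[[\bar C]]$. By the derivation rule, $f$ is constant on every coset $h\bar L$, and on every coset $h\bar N$ other than $\bar N$.

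Consider the finite bipartite graph on $P/\bar N\sqcup P/\bar L$ in which two cosets are adjacent if they intersect. It is connected, and each vertex of $P/\bar L$ has at least two neighbours. Among the vertices of $P/\bar N$, let $y$ be one farthest from a fixed vertex $y_0\in P/\bar N$. Every other vertex of $P/\bar N$ is joined to $y_0$ by a geodesic avoiding $y$, so deleting $y$ leaves the graph connected. By transitivity, the same is true of the vertex $\bar N$. Therefore $f$ is constant on $P$. But $f(1)=0$ and $f(\bar n_0)\neq0$, a contradiction.
\end{proof}

For the rest of the section, $H$ is a pro-$p$ subgroup of $\hA$.

\begin{lemma}\label{normalize}
Let $K,L\leq H$, let $R$ be an irreducible factor of $\pc(K)$, and let $u$ be a vertex in the type of $R$. Assume that
\begin{enumerate}
\item[$(*)$] if $h\in H$ and the type of $R\cap hRh^{-1}$ contains $u$, then $h\in N(R)$.
\end{enumerate}
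Let $Q$ be a parabolic subgroup normalized by $L$, and let $\Pi$ be the type of $R\cap Q$. If $u\notin\Pi\cup\Pi^\perp$, then $\pc(L)\leq N(R)$.
\end{lemma}

\begin{proof}
By Lemma \ref{parabolic}(iv), we may conjugate so that $R=\hA_\Sigma$ and $Q=z\hA_\Delta z^{-1}$ with $z\in\hA_{\Pi^\perp}$. Note that $\delta_u(z)=0$. Let $\delta$ be the reduction of $\delta_u$ modulo $q$, and let $N=H\cap N(R)$, which contains $K$. Put $C=Re_u$. Put $C'=z\hA_\Delta e_u$ if $u\in\Delta$, and $C'=\emptyset$ otherwise.

The map $\lambda$ sends $C$ into $R$ and $C'$ into $Q$, and a parabolic subgroup containing a conjugate of $u$ has $u$ in its type. So $C\cap C'=\emptyset$ because $u\notin\Pi$, and $hC\cap C=\emptyset$ for $h\in H\setminus N$ by $(*)$. As $N(R)=R\times\hA_{\Sigma^\perp}$ and $\Sigma^\perp\subseteq u^\perp$, the group $N(R)$ preserves $C$ and $\delta(N(R))\subseteq\F_q[[C]]$. If $u\in\Delta$, the same reasoning applies to $N(Q)\geq L$ and $C'$. If $u\notin\Delta$, then also $u\notin\Delta^\perp\subseteq\Pi^\perp$, so $\delta$ vanishes on $N(Q)$. Thus Lemma \ref{cut} applies.

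Since $u\in\supp(K)$, no open subgroup of $K$ fixes $x_u$, so $\delta(N\cap V)\neq0$. Hence an open subgroup of $L$ lies in the parabolic subgroup $N(R)$, and Lemma \ref{parabolic}(iii) finishes the proof.
\end{proof}

In fact the hypothesis $(*)$ always holds.

\begin{proposition}\label{malnormal}
Let $K\leq H$ and let $R$ be an irreducible factor of $\pc(K)$. If $h\in H$ and $R\cap hRh^{-1}\neq1$, then $h\in N(R)$.
\end{proposition}

\begin{proof}
We may assume that $R=\hA_\Sigma$. Put $\Sigma^+=\Sigma\cup\Sigma^\perp$. Call $h\in H$ \emph{bad} if $h\notin N(R)$ and the type $\Pi(h)$ of $R\cap hRh^{-1}$ is non-empty. Suppose that bad elements exist. Choose $\Theta\supseteq\Sigma^+$ minimal such that $\hA_\Theta$ contains one, and replace $H$ by $H\cap\hA_\Theta$. This still contains $K$. Since bad elements lie outside $N(R)=\hA_{\Sigma^+}$, there is a vertex $v\in\Theta\setminus\Sigma^+$.

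By Lemma \ref{parabolic}(iv), each bad $h$ lies in $\hA_{\Sigma\cup\Pi(h)^\perp}$. Minimality of $\Theta$ then gives $\Theta\subseteq\Sigma^+\cup\Pi(h)^\perp$. So $v$ is adjacent to every vertex of $\Sigma_1=\bigcup_{h\text{ bad}}\Pi(h)$. As $v\notin\Sigma^\perp$, the non-empty set $\Sigma_1$ is a proper subset of $\Sigma$. Since $\Sigma$ is irreducible, there are non-adjacent vertices $t\in\Sigma_1$ and $u\in\Sigma\setminus\Sigma_1$.

Condition $(*)$ holds for $u$, because $u\notin\Sigma_1$. Take a bad $h$ with $t\in\Pi(h)$, so that $u\notin\Pi(h)\cup\Pi(h)^\perp$. Lemma \ref{normalize}, with $L=hKh^{-1}$ and $Q=hRh^{-1}$, gives $hRh^{-1}\leq N(R)$. By Lemma \ref{parabolic}(i), $hRh^{-1}$ is conjugate to $R$ within $N(R)$, so it equals $R$. This contradicts the choice of $h$.
\end{proof}

\begin{proposition}\label{merge}
Let $\Gamma$ be irreducible and $K,L\leq H$. If $\pc(K)$ and $\pc(L)$ are proper and intersect non-trivially, then $\langle K,L\rangle$ lies in a proper parabolic subgroup.
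\end{proposition}

\begin{proof}
Let $P=\pc(K)\cap\pc(L)$. We may assume that $P=\hA_\Pi$, $\pc(K)=\hA_\Delta$ and $\pc(L)=z\hA_{\Delta'}z^{-1}$ with $z\in\hA_{\Pi^\perp}$. If $\Delta\cup\Delta'\subseteq\Pi\cup\Pi^\perp$, then $K$ and $L$ lie in $N(P)$, which is proper.

Otherwise, by symmetry, we may assume that there is a vertex $u\in\Delta\setminus(\Pi\cup\Pi^\perp)$. Let $R=\hA_\Sigma$ be the irreducible factor of $\hA_\Delta$ with $u\in\Sigma$. Some $t\in\Pi$ is not adjacent to $u$, and necessarily $t\in\Sigma$. The type of $R\cap\pc(L)=R\cap P$ is $\Sigma\cap\Pi$, which contains $t$ but not $u$. By Proposition \ref{malnormal} and Lemma \ref{normalize}, $L\leq N(R)$. Also $K\leq N(R)$, and $N(R)$ is proper.
\end{proof}

Assume that $\Gamma$ is irreducible. Among the non-trivial proper parabolic subgroups of the form $\pc(K)$ with $K\leq H$, let $\Q$ be the set of maximal ones. The group $H$ acts on $\Q$ by conjugation. By Proposition \ref{merge}, \emph{distinct members of $\Q$ intersect trivially}. So every non-trivial subgroup of $H$ that lies in a proper parabolic subgroup lies in exactly one member of $\Q$.

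\begin{lemma}\label{finite}
Let $H$ be finitely generated and $U$ an open normal subgroup of $H$. Then the members $Q\in\Q$ with $H\cap Q\not\leq U$ form finitely many $H$-orbits.
\end{lemma}

\begin{proof}
Let $E=\bigsqcup_uE_u$, and let $\delta:\hA\to\Z_p[[E]]$ be the sum of the $p$-components of the $\delta_u$. For $V\leq H$, the derivation $\delta$ induces a continuous homomorphism $\varphi_V:V\to\Z_p[[V\backslash E]]$.

First we show that $\varphi_{\langle k\rangle}(k)\neq0$ for $1\neq k\in H$. Otherwise, taking $u\in\supp(\langle k\rangle)$, the $p$-component of $\delta_u(k)$ is $(k-1)\mu$ for some $\mu\in\Z_p[[E_u]]$. Then $x_u-\partial\mu$ is $k$-invariant and has augmentation $1$. Non-trivial finite orbits of $\langle k\rangle$ have size divisible by $p$, so $k$ fixes a point in every finite $\langle k\rangle$-quotient of the vertex set of $T_u$. Hence $k$ fixes a vertex, contrary to the choice of $u$.

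It follows that there is an open normal subgroup $V_k$ of $H$ such that $\delta(k)$ has non-zero image in $\Z_p[[\langle k\rangle V_k\backslash E]]$. This module is torsion-free, so $\varphi_{V_k}(k^{|H:V_k|})\neq0$. This condition persists when $k$ is replaced by a nearby element, and when $V_k$ is replaced by a smaller open normal subgroup. By compactness of $H\setminus U$, there is one open normal subgroup $V$, of index $n$ say, such that $\varphi_V(k^n)\neq0$ for all $k\in H\setminus U$.

For $Q=g\hA_\Sigma g^{-1}\in\Q$, consider the closed set $C(Q)=\lambda^{-1}(Q)\subseteq E$. If $k=gag^{-1}\in Q\cap V$, then $\delta(k)=g\delta(a)+(1-k)\delta(g)$. So $\varphi_V(k)$ is supported on the image of $C(Q)$ in $V\backslash E$. The sets $C(Q)$ are pairwise disjoint and are permuted by $H$. Therefore, if $Q_1,\dots,Q_r$ lie in distinct $H$-orbits and $k_i\in(H\cap Q_i)\setminus U$, the non-zero elements $\varphi_V(k_i^n)$ have disjoint supports. They are linearly independent over $\Z_p$, so $r\leq d(V)$.
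\end{proof}

\begin{theorem}\label{dichotomy}
Let $H$ be a finitely generated pro-$p$ subgroup of $\hA$ such that $\supp(H)$ is irreducible. Then $H\cong\Z_p$ or $H$ is a non-trivial free pro-$p$ product.
\end{theorem}

\begin{proof}
We may assume that $\pc(H)=\hA$ and $d(H)\geq2$. Let $T=T_u$ for any $u\in\Gamma$. For an open normal subgroup $U$ of $H$ with $U\leq\Phi(H)$, let $\wt U$ be generated by the vertex stabilizers in $U$. By (T2), the group $H_U=H/\wt U$ is virtually free and acts on the pro-$p$ tree $T_U=\wt U\backslash T$. By Lemma \ref{limit}, it suffices to prove that every $H_U$ is a non-trivial free product.

Suppose that some $H_U$ is not. Using (T3), write it as the fundamental group of a reduced finite graph of finite $p$-groups. Since $d(H_U)\geq2$, all edge groups and vertex groups are non-trivial.

Let $S=\{m\in T\mid H_m\not\leq U\}$. This is a closed subgraph of $T$, and $\wt U\backslash S$ is the set of points of $T_U$ with non-trivial stabilizer in $H_U$. For $m\in S$, let $Q(m)$ be the member of $\Q$ containing $H_m$. By Lemma \ref{finite}, the $Q(m)$ lie in the orbits of finitely many pairwise non-conjugate $Q_1,\dots,Q_r\in\Q$. Let $N_i=H\cap N(Q_i)$.

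We have $Q(m)=Q_i$ if and only if $m$ is fixed by an element of the compact set $(H\cap Q_i)\setminus U$. So these points $m$ form a closed set $S_i$, and $S$ is the disjoint union of the closed sets $HS_i$. Sending $hS_i$ to $hN_i$ therefore defines a continuous $H$-equivariant map $S\to\bigsqcup_iH/N_i$. It takes the same value on an edge of $S$ as on its endpoints. Dividing by $\wt U$, we obtain a continuous $H_U$-equivariant map
\[
c:\wt U\backslash S\longrightarrow\bigsqcup_i\wt U\backslash H/N_i
\]
to a profinite space, which is constant on connected subgraphs.

If $F$ is a non-trivial finite subgroup of $H_U$, then by (T1) its fixed set is a non-empty subtree contained in $\wt U\backslash S$. Let $c(F)$ be the value of $c$ on it. Then $c(gFg^{-1})=gc(F)$, and $c(F)=c(F')$ whenever $1\neq F\leq F'$. Since all edge groups are non-trivial, following a maximal subtree of the graph of groups shows that all vertex groups and edge groups have the same value $z$. The vertex groups fix $z$. So does each stable letter, as it conjugates an edge group into a vertex group. Hence $H_U$ fixes $z=\wt UhN_i$.

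This means that $H=\wt U\cdot hN_ih^{-1}$. Since $\wt U\leq\Phi(H)$, we get $H=N_i\leq N(Q_i)$. But $N(Q_i)$ is a proper parabolic subgroup, a contradiction.
\end{proof}

Theorem \ref{intro:raag} follows by induction on $d(H)$. We end the section with a consequence that will exclude the graph $P_4$.

\begin{corollary}\label{law}
If $a,b,c,d\in\hA$ generate a pro-$p$ group and $[a,b]=[b,c]=[c,d]=1$, then $[[a,c],[b,d]]=1$.
\end{corollary}

\begin{proof}
Let $H=\langle a,b,c,d\rangle$. Projecting to the irreducible factors of $\pc(H)$, we may assume that $\supp(H)$ is irreducible. The claim is clear if $H\cong\Z_p$, or if $b$ or $c$ is trivial. Otherwise $H$ is a non-trivial free product, and we apply Lemma \ref{freeprod}(i). If $b$ lay in a conjugate of a factor, then so would $a$ and $c$, and hence $d$, which is impossible. So the centralizer of $b$ is procyclic, and $[a,c]=1$.
\end{proof}

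\section{Pro-$p$ subgroups of profinite completions of special groups}

A cograph with at least two vertices is disconnected or a join, and cographs are closed under disjoint unions and joins \cite{CLS}. For a virtually compact special group $G$, let
\begin{align*}
\C_0(G)&=\{\text{cographs }\Lambda\mid A_\Lambda\text{ embeds in }G\},\\
\C_p(G)&=\{\text{cographs }\Lambda\mid A_\Lambda^{(p)}\text{ embeds in }\wh G\}.
\end{align*}
The empty graph is allowed. We write $\C_*$ for either of the two classes, and shall show that they obey the same recursion.

An immediate induction on the cograph $\Lambda$ shows that $A_\Lambda$ embeds in each of its finite-index subgroups, and $A_\Lambda^{(p)}$ in each of its open subgroups. So $\C_*(G)$ depends only on the commensurability class of $G$.

\subsection{Reduction to smaller graphs}

Let $\wt X$ be the universal cover of the Salvetti complex of $A=A_\Gamma$. Its vertices are the elements of $A$. Its edges and hyperplanes are labelled by the vertices of $\Gamma$, and hyperplanes can cross only if their labels are adjacent. The stabilizer of a hyperplane labelled $u$ is a conjugate of $A_{u^\perp}$. Let $\wt X_\Sigma$ be the convex subcomplex spanned by $A_\Sigma$.

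A subgroup $G\leq A$ is \emph{convex cocompact} if it acts cocompactly on a convex subcomplex $Y\subseteq\wt X$. The compact special groups are exactly the convex cocompact subgroups of right-angled Artin groups. After conjugating $G$, we assume that $1\in Y$.

We use the canonical completion and retraction of Haglund and Wise \cite[Section 6]{HW}, \cite[Chapter 4]{Wise}. The complex $X=G\backslash Y$ embeds in a finite cover $X'$ of the Salvetti complex. There is a retraction $r:X'\to X$ that sends vertices to vertices, and each edge labelled $u$ to a (possibly constant) path of edges labelled $u$. Thus $G$ is a retract of the finite-index subgroup $A'=\pi_1X'$ of $A$, and its closure in $\hA$ is $\wh G$.

A \emph{piece of type $\Sigma$} of $G$ is a subgroup $G\cap yA_\Sigma y^{-1}$, where $y$ is a vertex of $Y$. It is \emph{proper} if $\Sigma\neq\Gamma$. A piece acts cocompactly on $Y\cap y\wt X_\Sigma$, so it is conjugate in $A$ to a convex cocompact subgroup of $A_\Sigma$. In particular it is a virtual retract of $G$, and its closure in $\wh G$ is its profinite completion.

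\begin{lemma}\label{piece}
A subgroup of $G$ that is conjugate in $A$ into $A_\Sigma$ is conjugate in $G$ into a piece of type $\Sigma$. A subgroup of $\wh G$ that is conjugate in $\hA$ into $\hA_\Sigma$ is conjugate in $\wh G$ into the closure of such a piece.
\end{lemma}

\begin{proof}
Let $\rho:A'\to G$ be induced by $r$, and let $g\in A$. Elements of $A'\cap gA_\Sigma g^{-1}$ are represented by loops $\alpha\beta\alpha^{-1}$ in $X'$, where $\alpha$ is a fixed path spelling $g$ and $\beta$ is a loop with labels in $\Sigma$. The path $r(\alpha)$ lifts to a path in $Y$ from $1$ to a vertex $y$, and $r(\beta)$ has labels in $\Sigma$. Hence
\[
\rho(A'\cap gA_\Sigma g^{-1})\leq G\cap yA_\Sigma y^{-1},
\]
which proves the first statement.

For the second, write the conjugating element as $ag$ with $a\in\wh{A'}$ and $g\in A$. Since $\wh{A'}$ is open, $\wh{A'}\cap g\hA_\Sigma g^{-1}$ is the closure of $A'\cap gA_\Sigma g^{-1}$. Now apply the continuous extension of $\rho$.
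\end{proof}

\subsection{Direct products}

\begin{proposition}\label{product}
Let $\Gamma$ be the join of $\Gamma_1$ and $\Gamma_2$, let $G\leq A_\Gamma$ be convex cocompact, and let $G_i$ be its projection to $A_{\Gamma_i}$. Then $G_i$ is convex cocompact in $A_{\Gamma_i}$, and $G$ has finite index in $G_1\times G_2$. Moreover, $\C_*(G)$ consists of the joins of a member of $\C_*(G_1)$ and a member of $\C_*(G_2)$.
\end{proposition}

\begin{proof}
A convex subcomplex of $\wt X_{\Gamma_1}\times\wt X_{\Gamma_2}$ is a product, so $Y=Y_1\times Y_2$. The group $G_i$ acts cocompactly on $Y_i$. Also $G_1\times G_2$ acts freely on $Y$, where $G$ is already cocompact, so the index is finite. Hence $\C_*(G)=\C_*(G_1\times G_2)$, and this class contains all the joins in question.

The converse has the same proof in the abstract and pro-$p$ cases. Let $B\cong A_\Lambda$ be a subgroup of $G_1\times G_2$, or $B\cong A_\Lambda^{(p)}$ a subgroup of $\wh G_1\times\wh G_2$. Decomposing the cograph $\Lambda$ as a join of irreducible graphs gives $B=Z\times B_1\times\dots\times B_l$, where $Z$ is free abelian and each $B_j$ is a non-trivial free product. Let $N_i\leq B$ be the kernel of the $i$th projection, so that $N_1\cap N_2=1$.

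By Lemma \ref{freeprod}(iii), for each $j$ we can choose $i(j)\in\{1,2\}$ with $N_{i(j)}\cap B_j=1$. Since $Z/(Z\cap N_1)$ is torsion-free, we can write $Z=Z_1\times Z_2$ with $Z_2=Z\cap N_1$. Then $Z_i\cap N_i=1$ for both $i$. The intersection of $N_i$ with $Z_i\times\prod_{i(j)=i}B_j$ centralizes each of these $B_j$, so it lies in $Z_i$ and is trivial. This gives the required decomposition of $\Lambda$ as a join.
\end{proof}

\subsection{The irreducible case}

Throughout this subsection, $\Gamma$ is irreducible with at least two vertices, and $G\leq A$ is convex cocompact, non-cyclic, and not conjugate into any $A_\Sigma$ with $\Sigma\neq\Gamma$.

Minasyan and Osin proved that a subgroup of $A$ that is not conjugate into any such $A_\Sigma$ contains an element with the same property \cite[Theorem 6.16]{MO}. We say that such an element has \emph{full support}. It has cyclic centralizer \cite{Ser}, and its non-trivial powers also have full support. Fix an element $\gamma\in G$ of full support. As $G$ is not cyclic, it is not abelian.

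\begin{lemma}\label{sylow}
A Sylow $p$-subgroup $S$ of $\wh G$ is non-abelian, and $\supp(S)=\Gamma$.
\end{lemma}

\begin{proof}
The group $S$ maps onto the closure of $G$ in $A^{(p)}$, which is non-abelian. Suppose that $\supp(S)\neq\Gamma$. By Lemma \ref{piece}, we may assume that $S\leq\wh G_1$ for a proper piece $G_1$. Choose a finite-index subgroup $G'$ of $G$ that retracts onto $G_1$. The kernel $N$ is non-trivial, because $G_1$ contains no non-trivial power of $\gamma$. The kernel $M$ of the retraction $\wh{G'}\to\wh G_1$ meets the Sylow subgroup $S$ of $\wh{G'}$ trivially, so its order is prime to $p$. Hence $M$ has trivial image in $A^{(p)}$. This is absurd, since $N\leq M$ embeds in $A^{(p)}$.
\end{proof}

The abstract half of the argument needs a ping-pong lemma of a standard kind.

\begin{lemma}\label{pingpong}
Let $B_1,\dots,B_n$ be non-trivial subgroups of proper pieces of $G$. Then $B_1*\dots*B_n$ embeds in $G$.
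\end{lemma}

\begin{proof}
We regard halfspaces of $\wt X$ as sets of vertices, and write $\h^*$ for the complement of $\h$. Each $B_i$ preserves a subcomplex $Y_i=y_i\wt X_{\Sigma_i}$ with $\Sigma_i\neq\Gamma$. Say that a halfspace $\h$ is \emph{far} from $Y_i$ if, for every $u\in\Gamma$, some hyperplane $W_u$ labelled $u$ separates $\h$ from $Y_i$.

We claim that in this case $b\h\cap\h=\emptyset$ for $1\neq b\in B_i$. Suppose that $x\in b\h\cap\h$. The hyperplanes labelled $u$ that separate $x$ from $Y_i$ are nested. So each is determined by the number of hyperplanes labelled $u$ that separate it from $Y_i$. Both $W_u$ and $bW_u$ are among them, and this number is the same for both, so $bW_u=W_u$. Thus $b$ is conjugate into $A_{\Gamma\setminus u}$ for every $u$, and $b=1$.

After a conjugation in $A$, we may assume that $\gamma$ is cyclically reduced. The segments from $\gamma^j$ to $\gamma^{j+1}$ then form a geodesic line, and each segment contains every label. Choose a walk $(u_j)_{j\in\Z}$ in the complement of $\Gamma$ that visits every vertex and is periodic, of period $\ell$. Let $\h_j$ be the halfspace containing $\gamma^{j+1}$ whose hyperplane is dual to the first edge labelled $u_j$ in the $j$th segment. Consecutive hyperplanes do not cross, so $\h_{j+1}\subset\h_j$. Also $\gamma^\ell\h_j=\h_{j+\ell}$.

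Any given vertex lies in $\h_j$ for $j\ll0$ and outside $\h_j$ for $j\gg0$. The hyperplane of $\h_j$ does not cross $Y_i$ when $u_j\notin\Sigma_i$. It follows that, for large $s$, both $\h=\h_s$ and $\h_{-s}^*$ are far from every $Y_i$.

Take $1\neq b\in B_1$ and a multiple $t\geq2s$ of $\ell$, and put $c=\gamma^tb\gamma^{-t}$. By the claim, $c$ moves $\h_{t-s}^*\supseteq\h^*$ off itself, so $c\h^*\subseteq\h$. Choose distinct $b_1,\dots,b_n\in B_1$ and put $g_i=b_ic$. The sets $g_i\h^*\subseteq b_i\h$ are pairwise disjoint. Every non-trivial element of $g_iB_ig_i^{-1}$ maps the complement of $g_i\h^*$ into $g_i\h^*$. By the ping-pong lemma, the infinite groups $g_iB_ig_i^{-1}$ generate their free product.
\end{proof}

\begin{proposition}\label{irreducible}
A cograph $\Lambda$ belongs to $\C_*(G)$ if and only if each connected component of $\Lambda$ with more than one vertex belongs to $\C_*(G_1)$ for some proper piece $G_1$ of $G$ (which may depend on the component).
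\end{proposition}

\begin{proof}
Such a component is a join, so its group is a direct product $N\times M$ of non-trivial groups. In the abstract case, no element of $N\times M$ has cyclic centralizer, so none has full support. Hence $N\times M$ is conjugate into some $A_\Sigma$ with $\Sigma\neq\Gamma$. In the pro-$p$ case, $N\times M$ is neither $\Z_p$ nor, by Lemma \ref{freeprod}(ii), a non-trivial free product. So it lies in a proper parabolic subgroup, by Theorem \ref{dichotomy}. In both cases Lemma \ref{piece} shows that the condition is necessary.

For sufficiency, let $\Lambda_1,\dots,\Lambda_n$ be the components with more than one vertex, and let $r$ be the number of isolated vertices.

Consider the abstract case. If $n>0$, apply Lemma \ref{pingpong} to copies of the $A_{\Lambda_i}$ and $r$ cyclic subgroups of the first copy. If $n=0$, use the fact that a non-abelian subgroup of $A$ contains $F_2$ \cite{Bau}.

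In the pro-$p$ case, conjugate copies $H_i$ of the groups $A_{\Lambda_i}^{(p)}$ into a Sylow $p$-subgroup $S$ of $\wh G$. By compactness, a group fixes a vertex of $T_u$ if all its finitely generated subgroups do. So by Lemma \ref{sylow} there is a finitely generated non-abelian $H\leq S$ that contains every $H_i$ and has $\supp(H)=\Gamma$. By Theorem \ref{dichotomy}, $H=B'\amalg B''$ with both factors infinite. By Lemma \ref{freeprod}(ii), each $H_i$ is conjugate into a factor.

Choose open normal subgroups $V'\leq B'$ and $V''\leq B''$ of index at least $n+r$. By the Kurosh theorem, the kernel of $H\to B'/V'\times B''/V''$ contains the free product of $n+r$ copies of $V'$ and $n+r$ copies of $V''$. Each $H_i$ embeds in all its open subgroups, and hence in $V'$ or $V''$. Also $\Z_p$ embeds in $V'$. Therefore $A_\Lambda^{(p)}$ embeds in $H$.
\end{proof}

\subsection{The classification}

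\begin{theorem}\label{induction}
Let $G\leq A_\Gamma$ be convex cocompact. Then $\C_0(G)=\C_p(G)$, and every finitely generated pro-$p$ subgroup $H$ of $\wh G$ embeds in $A_\Lambda^{(p)}$ for some $\Lambda\in\C_0(G)$.
\end{theorem}

\begin{proof}
We use induction on $|\Gamma|$. Both statements are clear if $G$ is cyclic or trivial. If $G$ is conjugate into $A_\Sigma$ with $\Sigma\neq\Gamma$, then $G$ is a proper piece of itself by Lemma \ref{piece}, and the inductive hypothesis applies.

Suppose that $\Gamma$ is a non-trivial join. Then $\C_0(G)=\C_p(G)$ by Proposition \ref{product} and induction. The projection of $H$ to $\wh G_i$ embeds in $A_{\Lambda_i}^{(p)}$ for some $\Lambda_i\in\C_0(G_i)$, and we take $\Lambda$ to be the join of $\Lambda_1$ and $\Lambda_2$.

In the remaining case, $\C_0(G)=\C_p(G)$ by Proposition \ref{irreducible} and induction. Write $H=H_1\amalg\dots\amalg H_n$ as in Theorem \ref{intro:raag}. If $H_i\cong\Z_p$, let $\Lambda_i$ be a single vertex. Otherwise $\pc(H_i)$ is proper, so $H_i$ is conjugate into the closure of a proper piece $G_i$ by Lemma \ref{piece}. By induction, $H_i$ embeds in $A_{\Lambda_i}^{(p)}$ with $\Lambda_i\in\C_0(G_i)$. The disjoint union $\Lambda$ of the $\Lambda_i$ belongs to $\C_0(G)$ by Proposition \ref{irreducible}, and $H$ embeds in $A_\Lambda^{(p)}$.
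\end{proof}

This proves Theorem \ref{main}.

\begin{proof}[Proof of Theorem \ref{which}]
For cographs, the statement follows from Theorem \ref{induction} and the invariance of $\C_*$ under commensurability. Suppose that $\Lambda$ contains an induced path with consecutive vertices $a,b,c,d$, and that $A_\Lambda^{(p)}\leq\wh G$. For some $m\geq1$, the elements $a^m,b^m,c^m,d^m$ lie in the completion of a compact special subgroup of finite index. Then $[[a^m,c^m],[b^m,d^m]]=1$ by Corollary \ref{law}. But this is a reduced word of length four in the amalgam
\[
A_{P_4}=\langle a,b,c\rangle*_{\langle b,c\rangle}\langle b,c,d\rangle,
\]
which embeds in $A_\Lambda^{(p)}$. This is a contradiction.
\end{proof}

If $G$ is compact special and does not contain $\Z^2$, then the graphs in $\C_0(G)$ have no edges, and all finitely generated pro-$p$ subgroups of $\wh G$ are free. This recovers the result of \cite{WZ1} for hyperbolic groups. The next case is as follows.

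\begin{corollary}
Let $G$ be compact special. Every finitely generated pro-$p$ subgroup of $\wh G$ is finitely presented if and only if $G$ does not contain $F_2\times F_2$. In that case every such subgroup is a pro-$p$ right-angled Artin group.
\end{corollary}

\begin{proof}
Snopce and Zalesskii \cite{SZ} proved that if $\Lambda$ has no induced square or $P_4$, then every subgroup of $A_\Lambda^{(p)}$ is a pro-$p$ right-angled Artin group. They also proved that the pro-$p$ group of the square has a finitely generated subgroup that is not finitely presented. Now apply Theorems \ref{main} and \ref{which}.
\end{proof}

\subsection{Profinite invariants}\label{invariants}

By repeated use of Lemma \ref{piece} and Proposition \ref{product}, every virtually compact special group $G$ is commensurable with a product $\Z^k\times G_1\times\dots\times G_m$ in which each $G_i$ satisfies the hypotheses of Proposition \ref{irreducible}. Let $n_i$ be the rank of $G_i$. Each $G_i$ has an element whose non-trivial powers have cyclic centralizers. So $G$ is virtually a direct product of two infinite groups if and only if $k+m\geq2$.

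\begin{proof}[Proof of Corollary \ref{cor:invariants}]
The class $\C_p(G)$ depends only on a Sylow $p$-subgroup of $\wh G$, so (i) follows from Theorem \ref{which}. For (ii), it suffices to recover $k$, $m$ and the $n_i$ from $\C_0(G)$.

By Proposition \ref{product}, the rank of $G$ is $n=k+\sum n_i$. Consider the subgroups of $G$ of the form
\[
\Z^a\times(\Z^{b_1}*\Z)\times\dots\times(\Z^{b_l}*\Z),\qquad b_j\geq1,\qquad a+\sum b_j=n.
\]
By Proposition \ref{irreducible}, $G_i$ contains $\Z^{n_i}*\Z$. So there is such a subgroup with $a=k$, $l=m$ and $b_i=n_i$.

Conversely, given any such subgroup, Proposition \ref{product} distributes its $a$ cyclic factors and $l$ non-abelian factors among $\Z^k,G_1,\dots,G_m$. Each of these groups must receive factors of total rank equal to its own. As $\Z^k$ receives only cyclic factors, $a\geq k$. If $a=k$, then each $G_i$ receives a non-abelian factor, so $l\geq m$. If also $l=m$, then the $b_j$ are the $n_i$ in some order. Thus $(k,m)$ is the lexicographically least value of $(a,l)$, and any subgroup attaining it determines the $n_i$.
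\end{proof}

\end{document}
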